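\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{re}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title[SBV regularity under lower Ricci bounds]
{SBV regularity for Hamilton--Jacobi equations\\ under lower Ricci curvature bounds}
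\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hopf--Lax solutions of
$$
\partial_t u+\tfrac12|\nabla u|^2=0\qquad\text{in }(0,\infty)\times X,
$$
where $X$ is an $\RCD(K,N)$ space. We show that the backward characteristic maps have
locally bounded variation, and that they are $SBV_{loc}$ except at countably many times.
When $X$ is noncollapsed we prove that, except at countably many times, the singular part
of $\Delta u(t,\cdot)$ is concentrated on a rectifiable set of codimension one. In
particular the Laplacian of a distance function has no Cantor part.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Hamilton--Jacobi equation
\begin{equation}\label{e:HJ}
\partial_t u+\tfrac12|\nabla u|^2=0\qquad\text{in }(0,\infty)\times X .
\end{equation}
Here $(X,d,\mm)$ is an $\RCD(K,N)$ space with $1<N<\infty$, that is, an infinitesimally
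Hilbertian metric measure space with Ricci curvature at least $K$ and dimension at most $N$
in the synthetic sense. Given a bounded lower semicontinuous datum $u_0$, the solution is
defined by the Hopf--Lax formula
\begin{equation}\label{e:HL}
u_t(x):=\min_{y\in X}\Big\{u_0(y)+\frac{d^2(x,y)}{2t}\Big\}.
\end{equation}
A \emph{characteristic} ending at $x$ at time $t$ is a minimizing geodesic
$\gamma:[0,t]\to X$, with constant speed, which joins a minimum point in \eqref{e:HL} to $x$.
Kantorovich potentials and, locally, distance functions are of the form \eqref{e:HL}.

If $X$ is a smooth manifold, $u_t$ is locally semiconcave and its Hessian is a measure.
Much more is true: except at countably many times, this measure has no Cantor part, so that
its singular part sits on the hypersurfaces where characteristics collide. This is a theorem
of Ambrosio and De Lellis \cite{ADL} on the line and of Bianchini, De Lellis and Robyr
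\cite{BDR} in $\R^n$. Smooth variable coefficients were treated by Bianchini and Tonon
\cite{BT}. For the distance from a point of a Riemannian manifold, see also \cite{MM,MMU}.

Semiconcavity comes from a lower bound on the sectional curvature. It survives in Alexandrov
spaces, where the Hessian is again a measure \cite{AB}, but it is not available under a
bound on the Ricci curvature alone. What remains is Gigli's Laplacian comparison theorem
\cite{G1}: $\Delta u_t$ is a measure, bounded from above by a multiple of $\mm$. For the
distance $d_S$ from a closed set $S$, Cavalletti and Mondino \cite{CM2} computed the singular
part of this measure. Outside $S$ it equals
\begin{equation}\label{e:CM}
\Delta^\perp d_S=-\int h_\alpha(a_\alpha)\,\delta_{a_\alpha}\,\mathfrak q(d\alpha),
\end{equation}
where $\mm=\int h_\alpha\cH^1\res X_\alpha\,\mathfrak q(d\alpha)$ is the disintegration
along the rays $X_\alpha$ of $d_S$, and $a_\alpha$ is the point where $X_\alpha$ stops
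minimizing. This leaves open the question of how large a set is needed to carry
\eqref{e:CM}. The singularities of $X$ may be dense, and the rays might conceivably
terminate on a fractal of dimension larger than $N-1$.

We answer this question for \emph{noncollapsed} spaces, namely when $\mm=\cH^N$. This class
contains all noncollapsed limits of manifolds with Ricci curvature uniformly bounded below.
The boundary $\partial X$ which appears in the statement is recalled in
Subsection~\ref{ss:nc}; it is known to be rectifiable.

\begin{teo}\label{t:main}
Let $(X,d,\cH^N)$ be an $\RCD(K,N)$ space and let $u$ be given by \eqref{e:HL}. Then
$\Delta u_t$ has no Cantor part for all $t>0$ outside a countable set. More precisely, for
these $t$,
\begin{equation}\label{e:main}
\Delta^\perp u_t=-\vartheta_t\,\cH^{N-1}\res(\Sigma_t\cup\partial X),
\end{equation}
where $\vartheta_t\ge0$ is locally bounded, $\Sigma_t$ is countably $\cH^{N-1}$-rectifiable,
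and at least two characteristics end at each point of $\Sigma_t$ at time $t$.
\end{teo}

\begin{cor}\label{c:dist}
Let $(X,d,\cH^N)$ be an $\RCD(K,N)$ space and let $S\subset X$ be closed and nonempty. Then
$$
\Delta^\perp d_S=-\vartheta\,\cH^{N-1}\res(\Sigma\cup\partial X)\qquad\text{in }X\setminus S,
$$
where $\vartheta\ge0$ is locally bounded and $\Sigma$ is a countably $\cH^{N-1}$-rectifiable
set of points which are joined to $S$ by at least two shortest paths.
\end{cor}

In view of \eqref{e:CM}, almost every ray which stops minimizing does so at the boundary, at
a point reached by a second shortest path, or with vanishing density $h_\alpha$. This is a
measure-theoretic form of the classical alternative between multiple geodesics and conjugate
points.

The proof rests on a regularity theorem for characteristics which does not need the
noncollapsing assumption. For $\mm$-a.e.\ $x$ only one characteristic $\gamma$ ends at $x$ at
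time $t$, and we put $Y_{t,s}(x):=\gamma(s)$.

\begin{teo}\label{t:flow}
Let $(X,d,\mm)$ be any $\RCD(K,N)$ space, let $u$ be given by \eqref{e:HL} and fix $s>0$.
Then $f\circ Y_{t,s}\in BV_{loc}(X)$ for every $t>s$ and every Lipschitz function $f$. For
all $t>s$ outside a countable set, all these functions belong to $SBV_{loc}(X)$.
In particular $|\nabla u_t|^2\in SBV_{loc}(X)$ except at countably many times.
\end{teo}

Consider a Wasserstein geodesic with compactly supported endpoints, starting from a measure
$\mu_0\ll\mm$. The optimal map from $\mu_0$ to any interior point of the geodesic has the
form $Y_{1,s}$, so it has bounded variation in the sense of Theorem~\ref{t:flow}. Optimal maps
on $\RCD(K,N)$ spaces were constructed in \cite{GRS}, and the quantitative stability of their
potentials was obtained recently in \cite{HZ}. We are not aware of an earlier $BV$ estimate
for them.

To count the exceptional times we use the monotonicity of the volume filled by the feet of the
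characteristics, a device due to \cite{ADL,BDR}. The other steps of those proofs depend on
semiconcavity. In its place we use a differential inequality for the quotient
$|\nabla w|^2/(C-\Delta v)$, where $v$ solves the viscous version of \eqref{e:HJ} and $w$ its
linearization. The Hessian of $v$ drops out of this inequality when a square is completed.
Quotients of this type are familiar from Hamilton's pinching estimates \cite{Ham}. The use of
Bochner's formula to control the spreading of geodesics goes back to \cite{CC,CN}, and the
viscous approximation on $\RCD$ spaces was developed in \cite{GT,GTT}. We do not decide whether
Theorem~\ref{t:main} extends to collapsed spaces, or whether the full Hessian of $u_t$ is a
measure.

\section{Preliminaries: analysis on $\RCD$ spaces}

We assume that $\mm$ has full support and that $X$ is not a point, and we set
$\kappa:=\max\{-K,0\}$. The space $X$ is proper, geodesic and locally doubling, its volume
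growth is at most exponential, and it supports a local $(1,1)$-Poincar\'e inequality
\cite{Ra}. If $g$ is Lipschitz, $|\nabla g|$ coincides a.e.\ with the pointwise Lipschitz
constant $\lip g$, see \cite{Ch}. Integrals and the expression ``a.e.'' refer to $\mm$ unless
another measure is named.

\subsection{Calculus and optimal transport}
Let $P_r$ be the heat semigroup and $p_r$ its kernel. We use the space of test functions
$$
\cT:=\{g\in D(\Delta)\cap L^\infty:\ |\nabla g|\in L^\infty,\ \Delta g\in W^{1,2}\cap L^\infty\},
$$
with its natural norm. The following facts are proved in \cite{Sa}, \cite[Chapter 3]{G2},
\cite{JLZ} and \cite{MN}; see also the appendix of \cite{GT}.

\begin{teo}\label{t:calc}
\begin{itemize}
\item[(i)] $\cT$ is an algebra, stable under composition with smooth functions vanishing at
$0$. For every compact set and every open neighborhood of it, $\cT$ contains a corresponding
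cut-off function. If $g\in L^2\cap L^\infty$, then $r\mapsto P_rg$ is a smooth curve in $\cT$
for $r>0$.
\item[(ii)] $|\nabla P_rg|\le e^{\kappa r}P_r|\nabla g|$ for $g\in W^{1,2}$.
\item[(iii)] $\int|\Hess g|^2\le\int\big((\Delta g)^2+\kappa|\nabla g|^2\big)$ for
$g\in D(\Delta)$. If $g,h\in D(\Delta)$ are Lipschitz, then $\nabla g\cdot\nabla h\in W^{1,2}$
and $\nabla(\nabla g\cdot\nabla h)=\Hess g\,\nabla h+\Hess h\,\nabla g$.
\item[(iv)] If $g\in\cT$ and $0\le\eta\in W^{1,2}\cap L^\infty$, then
\begin{equation}\label{e:bochner}
-\frac12\int\nabla\eta\cdot\nabla|\nabla g|^2\ \ge\
\int\eta\,\big(|\Hess g|^2+\nabla g\cdot\nabla\Delta g-\kappa|\nabla g|^2\big).
\end{equation}
\item[(v)] For every $\varepsilon\in(0,1)$ there is $C$ such that
$$
C^{-1}e^{-\frac{d^2(x,y)}{(4-\varepsilon)r}-Cr}\le \mm(B_{\sqrt r}(x))\,p_r(x,y)\le
Ce^{-\frac{d^2(x,y)}{(4+\varepsilon)r}+Cr}.
$$
\end{itemize}
\end{teo}

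We also need three results on optimal transport for the cost $c=d^2/2$. They are taken,
in this order, from \cite{GRS}, \cite[Theorem 1.1]{CM1} and \cite{AGMR}. We write
$\Ent(\rho\mm):=\int\rho\log\rho$.

\begin{teo}\label{t:OT}
\begin{itemize}
\item[(i)] If $\phi:X\to\R$ is $c$-concave, then for a.e.\ $x$ there is exactly one minimizing
geodesic which starts at $x$ and ends in the $c$-superdifferential $\partial^c\phi(x)$.
\item[(ii)] Let $\mu_0=\rho_0\mm$ and $\mu_1$ be probability measures supported in a set of
diameter $D$, with $\rho_0$ bounded. There is a unique optimal geodesic plan between them. At
time $\lambda\in[0,1)$ its marginal has a density bounded by
$(1-\lambda)^{-N}e^{D\lambda\sqrt{(N-1)\kappa}}\|\rho_0\|_\infty$.
\item[(iii)] If $\mu_0,\mu_1$ have bounded supports and finite entropy, then
$$
\limsup_{r\downarrow0}\frac{W_2^2(P_r\mu_0,\mu_1)-W_2^2(\mu_0,\mu_1)}{2r}
\le\Ent(\mu_1)-\Ent(\mu_0)+\frac\kappa2W_2^2(\mu_0,\mu_1).
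$$
\end{itemize}
\end{teo}

\subsection{Noncollapsed spaces}\label{ss:nc}
Suppose that $\mm=\cH^N$. The \emph{regular set} $\cR$ consists of the points at which every
tangent cone is $\R^N$. The \emph{boundary} $\partial X$ is the closure of the set of points
at which some tangent cone is a Euclidean half-space.

\begin{teo}\label{t:nc}
\begin{itemize}
\item[(i)] $N$ is an integer, $\mm$ is locally Ahlfors $N$-regular and the tangent module has
dimension $N$. The set $X\setminus(\cR\cup\partial X)$ has Hausdorff dimension at most $N-2$,
and $\partial X$ is countably $\cH^{N-1}$-rectifiable.
\item[(ii)] Let $x\in\cR$ and $\varepsilon>0$. For all small $r$ there are Lipschitz harmonic
functions $f_1,\dots,f_N$ on $B_{4r}(x)$ whose Gram matrix $G=(\nabla f_i\cdot\nabla f_j)$
satisfies
\begin{equation}\label{e:split}
\int_{B_{2r}(x)}\big(|G-I|+r|\nabla G|\big)<\varepsilon r^N .
\end{equation}
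\item[(iii)] If $g:X\to\R^N$ is Lipschitz and $E$ is Borel, then
$$
\int_E\sqrt{\det(\nabla g_i\cdot\nabla g_j)}=\int_{\R^N}\#\big(E\cap g^{-1}(z)\big)\,dz .
$$
\end{itemize}
\end{teo}

\begin{proof}
For (i) see \cite{DPG,BNS}. The maps in (ii) are the splitting maps of Cheeger and Colding,
constructed in this setting in \cite[Section 3]{BPS}. As for (iii), by \cite{MN} almost all of
$X$ can be partitioned into Borel sets which are $(1+\varepsilon)$-bi-Lipschitz to subsets of
$\R^N$. At a.e.\ point of such a set the seminorm $\xi\mapsto\lip(\xi\cdot g)$ agrees, up to a
factor $1+\varepsilon$, with the one computed in the chart. Apply the Euclidean area formula
and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{BV and SBV functions}
We return to a general $\RCD(K,N)$ space. Let $\cH^h$ be the codimension one Hausdorff
measure, built from the gauge $\mm(B_r(x))/r$. In the noncollapsed case it is locally
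comparable with $\cH^{N-1}$. The part of a Radon measure $\mu$ which is singular with respect
to $\mm$ is denoted by $\mu^\perp$.

The space $BV_{loc}(X)$ and the total variation $|DF|$ are defined by relaxing $\int\lip F$ in
$L^1_{loc}$, see \cite{Mi}. If $F$ is Lipschitz, then $|DF|=|\nabla F|\mm$ by \cite{GH}. We
write $|D^\perp F|$ for $|DF|^\perp$.

\begin{defi}
A Radon measure $\mu$ \emph{has no Cantor part} if $\mu^\perp$ is concentrated on a set which
is $\sigma$-finite for $\cH^h$. A function $F\in BV_{loc}(X)$ belongs to $SBV_{loc}(X)$ if
$|DF|$ has no Cantor part.
\end{defi}

This agrees with the usual definition \cite{AMP}. The coarea formula
$|DF|=\int\Per(\{F>\lambda\},\cdot)\,d\lambda$ holds \cite{Mi}. By \cite{A}, the perimeter of
a set $E$ is locally comparable with $\cH^h\res\partial^*E$, where $\partial^*E$ is the set of
points at which $E$ has neither density $0$ nor density $1$. In the noncollapsed case
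$\partial^*E$ is countably $\cH^{N-1}$-rectifiable \cite{BPS}.

For a bounded $F\in BV_{loc}(X)$, let $S_F$ be the set where the approximate limit $\tilde F$
does not exist. It is covered by countably many sets $\partial^*\{F>\lambda\}$ with
$\{F>\lambda\}$ of locally finite perimeter. Hence
\begin{equation}\label{e:SF}
\text{$S_F$ is $\sigma$-finite for $\cH^h$, and countably $\cH^{N-1}$-rectifiable if $\mm=\cH^N$.}
\end{equation}
By the Poincar\'e inequality and the usual maximal function argument, almost all of $X$ is
covered by Borel sets $E_k$ on which $F$ agrees with Lipschitz functions $F_k$. The
approximate gradient is defined by $\nabla^aF:=\nabla F_k$ on $E_k$.

\begin{prop}\label{p:BV}
Let $F,F'\in BV_{loc}(X)$ be bounded.
\begin{itemize}
\item[(i)] If $\{F=F'\}$ has density $1$ at every point of a Borel set $E$, then
$|D(F-F')|(E)=0$, and hence $|DF|\res E=|DF'|\res E$.
\item[(ii)] $|DF|(\{x\notin S_F:\tilde F(x)=c\})=0$ for every $c\in\R$.
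\item[(iii)] $|DF|=|\nabla^aF|\mm+|D^\perp F|$.
\item[(iv)] If $V$ is a bounded vector field with $\dive V\in L^2$ and
$0\le\varphi\in\Lip_c(X)$, then
$$
-\int F\dive(\varphi V)\le\int\varphi\,V\cdot\nabla^aF+\|V\|_\infty\int\varphi\,d|D^\perp F| .
$$
\end{itemize}
\end{prop}

\begin{proof}
In (i), $E$ does not meet $\partial^*\{F-F'>\lambda\}$ for $\lambda\ne0$. In (ii), the set does
not meet $\partial^*\{F>\lambda\}$ for $\lambda\ne c$. Both claims follow from the coarea
formula. We get (iii) by applying (i) to $F$ and $F_k$ at the density points of $E_k$.

For (iv), set $T_F(\varphi):=-\int F\dive(\varphi V)$. Approximating $F$ on open sets by
uniformly bounded locally Lipschitz functions, we see that $T_F$ is a measure and that
$|T_F|\le\|V\|_\infty|DF|$. Moreover $T_F=V\cdot\nabla F_k\,\mm+T_{F-F_k}$. By (i), the
absolutely continuous part of $T_F$ is therefore $V\cdot\nabla^aF\,\mm$.
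\end{proof}

\section{The Hopf--Lax semigroup}

For $0\le s<t$, let $\cY_{t,s}(x)$ be the set of minimum points of
$y\mapsto u_s(y)+d^2(x,y)/(2(t-s))$. We begin with some standard properties.

\begin{prop}\label{p:HL}
\begin{itemize}
\item[(i)] For $t$ in a compact subset of $(0,\infty)$ there are constants $L$ and $C_0$ such
that $u_t$ is $L$-Lipschitz, the characteristics ending at time $t$ have speed at most $L$,
and $\Delta u_t$ is a Radon measure with $\Delta u_t\le C_0\mm$.
\item[(ii)] The minimum which defines $\cY_{t,s}(x)$ equals $u_t(x)$, and $\cY_{t,s}$ has closed
graph. The set $\cY_{t,s}(x)$ consists of the points $\gamma(s)$, where $\gamma$ is a
characteristic ending at $x$ at time $t$. The restriction of a characteristic to a shorter
interval $[0,t']$ is a characteristic.
\item[(iii)] Fix $0\le s<t$. For a.e.\ $x$, only one characteristic ends at $x$ at time $t$.
For a.e.\ $y$, there is at most one $x$ with $y\in\cY_{t,s}(x)$.
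\end{itemize}
\end{prop}

\begin{proof}
Minimum points in \eqref{e:HL} lie within distance $(2t\operatorname{osc}u_0)^{1/2}$ of $x$,
which gives $L$. The bound on the Laplacian is the comparison theorem of \cite{G1} for the
$c$-concave function $tu_t$. Statement (ii) follows from the inequality
$d^2(x,z)/t\le d^2(x,y)/(t-s)+d^2(y,z)/s$ and its equality case. Finally, let
$\phi=(t-s)u_t$. If $y\in\cY_{t,s}(x)$, then $y\in\partial^c\phi(x)$ and
$x\in\partial^c\phi^c(y)$. So (iii) follows from Theorem~\ref{t:OT}(i).
\end{proof}

We write $\Delta u_t=\Delta^au_t\,\mm+\Delta^\perp u_t$, and note that $\Delta^\perp u_t\le0$.

Our statements are local. Fix a ball and a time $T$. Subtract $\sup u_0$ from $u_0$ and then
set $u_0=0$ outside a much larger closed ball. Up to the constant, this affects neither the
solution nor the characteristics ending in the given ball, for $t\le T$. After a countable
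exhaustion, we may thus assume from now on that
\begin{equation}\label{e:red}
u_0\le0,\qquad u_0\text{ has bounded support},\qquad 0<t_0\le s<t\le T .
\end{equation}
There is then a ball $B_0$, independent of $s$ and $t$, with the following properties: all
the $u_t$ are supported in $B_0$, characteristics ending in $B_0$ stay in $B_0$, and those
ending outside $B_0$ are constant. We always write
$$
\sigma:=t-s,\qquad Y:=Y_{t,s}.
$$
Constants $C,C_1,C_2,\dots$ may depend on $X$, $u_0$, $t_0$ and $T$, but not on $s$ or $t$.

By Proposition~\ref{p:HL}(ii),
\begin{equation}\label{e:dual}
u_t(x)-u_s(y)\le\frac{d^2(x,y)}{2\sigma},\qquad\text{with equality if and only if }y\in\cY_{t,s}(x),
\end{equation}
and this holds for $s=0$ as well. Hence every geodesic plan which is concentrated on arcs of
characteristics over a fixed time interval is optimal. Apply Theorem~\ref{t:OT}(ii) to the
normalized restriction of $\mm$ to $B_0$ and its image under $Y_{t,0}$. We find
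\begin{equation}\label{e:compr}
Y_\#\mm=\varrho\,\mm,\qquad\varrho\le1+C\sigma .
\end{equation}
Together with Proposition~\ref{p:HL}(iii), this yields a Borel set $X'$ of full measure on
which $Y$ is single valued and injective and $\varrho\circ Y>0$. The \emph{Jacobian}
$J:=1/(\varrho\circ Y)$ satisfies
\begin{equation}\label{e:cov}
\int_{Y(E)}g=\int_E(g\circ Y)\,J\qquad\text{for all Borel $E\subset X'$ and $g\ge0$.}
\end{equation}

\begin{prop}\label{p:J}
\begin{itemize}
\item[(i)] $\int(J-1)_+\le C\sigma$, and $\|g\circ Y-g\|_{L^2}\le C\sigma\|\nabla g\|_{L^2}$ for
all $g\in W^{1,2}$.
\item[(ii)] $\log J\le\sigma(C-\Delta^au_t)$ a.e.
\item[(iii)] For a.e.\ $x$, the characteristic ending at $x$ at time $t$ has speed
$|\nabla u_t|(x)$. If $f$ is Lipschitz, then $(f\circ Y-f)/\sigma\to-\nabla u_t\cdot\nabla f$
boundedly and a.e.\ as $s\uparrow t$.
\end{itemize}
\end{prop}

\begin{proof}
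(i) We have $J=1$ outside $B_0$, $J\ge1-C\sigma$ by \eqref{e:compr}, and
$\int_{B_0}J\le\mm(B_0)$ by \eqref{e:cov}. This gives the first bound. If $g$ is Lipschitz,
then $|g\circ Y-g|\le L\int_s^t(\lip g)\circ Y_{t,\tau}\,d\tau$, and the second bound follows
from \eqref{e:compr}. It extends to $W^{1,2}$ by density.

(ii) Let $\mu_0=\varphi\mm$ be a probability measure with $\varphi\in\Lip_c(X)$, and let
$\mu_1=Y_\#\mu_0$. By \eqref{e:cov}, $\Ent(\mu_1)-\Ent(\mu_0)=-\int\varphi\log J$. By
\eqref{e:dual},
$$
\tfrac12W_2^2(P_r\mu_0,\mu_1)-\tfrac12W_2^2(\mu_0,\mu_1)\ge\sigma\int u_t\,(P_r\varphi-\varphi).
$$
Divide by $r$ and use Theorem~\ref{t:OT}(iii) to get
$\sigma\int\varphi\,d\Delta u_t\le-\int\varphi\log J+\kappa L^2\sigma^2/2$. Since $\varphi$ is
arbitrary, this is an inequality between measures. Their absolutely continuous parts give (ii).

(iii) Let $x$ be the endpoint of a unique characteristic, of speed $p$. Since $\cY_{t,0}$ has
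closed graph, \eqref{e:HL} gives $\lip u_t(x)\le p$. Using the foot of this characteristic as a
competitor for $u_t(Y(x))$, we get $u_t(x)-u_t(Y(x))\ge p^2\sigma(1-\frac{\sigma}{2t})$. As
$d(x,Y(x))=p\sigma$, for a.e.\ $x$ and all rational $\lambda$ we have
$$
p^2+\limsup_{s\uparrow t}\lambda\,\frac{f(x)-f(Y(x))}{\sigma}
\le p\,|\nabla(u_t+\lambda f)|
\le p^2+\lambda\nabla u_t\cdot\nabla f+\frac{\lambda^2}2|\nabla f|^2 .
$$
The choice $\lambda=0$ shows that $p=|\nabla u_t|(x)$. To obtain the limit, divide by
$|\lambda|$ and let $\lambda\to0$ from both sides. The quotients are bounded by $L\Lip(f)$.
\end{proof}

\section{Proof of the main Theorems}

\subsection{The shock set}
We keep the reduction \eqref{e:red}. Let $S_{t,s}$ be the set of points where $Y$ has no
approximate limit, and let $\tilde Y:X\setminus S_{t,s}\to X$ be the approximate limit. Since
$\cY_{t,s}$ is locally bounded and has closed graph,
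\begin{equation}\label{e:two}
\tilde Y(x)\in\cY_{t,s}(x)\ \text{ if }x\notin S_{t,s},\qquad
\#\cY_{t,s}(x)\ge2\ \text{ if }x\in S_{t,s}.
\end{equation}
In particular $\mm(S_{t,s})=0$ and $\tilde Y=Y$ on $X'$.

Let $\{y_j\}$ be dense in $X$ and $g_j:=(1-d(\cdot,y_j))_+$. Then
\begin{equation}\label{e:S}
S_{t,s}=\bigcup_jS_{g_j\circ Y}.
\end{equation}
The inclusion $\supset$ is clear. Conversely, suppose that every $g_j\circ Y$ has an
approximate limit at $x$. By compactness there is a point $y$ such that the preimage of each
of its neighborhoods has positive upper density at $x$. The approximate limits must then be
the numbers $g_j(y)$. Taking $y_j$ close to $y$, we see that $Y$ has approximate limit $y$.

\subsection{A monotone function of time}
For fixed $s$ we measure the volume which has been lost by time $t$:
$$
\Phi_s(t):=\mm\big(X\setminus\cY_{t,s}(X)\big)\le\mm(B_0).
$$
The theorems will be deduced from three lemmas. Only the last one uses the noncollapsing
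assumption.

\begin{lem}\label{l:mono}
$\Phi_s$ is nondecreasing. If it is continuous at $t\in(s,T)$, then $\mm(\cY_{t,s}(E))=0$ for
every compact set $E$ with $\mm(E)=0$.
\end{lem}

\begin{lem}\label{l:energy}
There are constants $C_1\ge C_0$ and $C_2$ for which the following holds. Let $f\in\Lip_c(X)$,
$F:=f\circ Y$, $\Lambda\ge1$ and
$$
\alpha:=(\Lambda+C_1)\mm-\Delta u_t,\qquad c_\Lambda:=\Lambda^{-1}e^{(\Lambda+C_2)\sigma}.
$$
\begin{itemize}
\item[(i)] $F\in BV_{loc}(X)$ and $|DF|=\omega\alpha$, where
$\int\omega^2d\alpha\le c_\Lambda\int|\nabla f|^2$.
\item[(ii)] For every Borel set $A$,
$$
\int_{\tilde Y^{-1}(A)}\omega^2\,d\alpha\le c_\Lambda\int_A|\nabla f|^2 .
$$
\item[(iii)] $|D^\perp F|=\omega|\Delta^\perp u_t|$. If $\sigma\le1$, then
$\int\omega^2\,d|\Delta^\perp u_t|\le C_f\,\sigma^2$, with $C_f$ independent of $s$ and $t$.
\end{itemize}
\end{lem}

\begin{lem}\label{l:trace}
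Assume $\mm=\cH^N$. Let $s_k\uparrow t$, and let $\Sigma$ be a Borel set on which
$|D^\perp(f\circ Y_{t,s_k})|$ is concentrated for all $k$ and all $f\in\Lip_c(X)$. Then
$|\Delta^\perp u_t|(\cR\setminus\Sigma)=0$.
\end{lem}

Lemma~\ref{l:energy} is proved in Section~\ref{s:est} and the other two in
Section~\ref{s:last}.

\subsection{Proof of Theorem \ref{t:flow}}
Since $Y$ moves points by a bounded distance, it is enough to consider $f\in\Lip_c(X)$. The
$BV$ regularity is Lemma~\ref{l:energy}(i).

Being monotone, $\Phi_s$ has at most countably many discontinuities. Let $t$ be a point of
continuity, and let $E\subset X\setminus S_{t,s}$ be compact with $\mm(E)=0$. The compact set
$A:=\cY_{t,s}(E)$ is negligible by Lemma~\ref{l:mono}, and $E\subset\tilde Y^{-1}(A)$ by
\eqref{e:two}. Lemma~\ref{l:energy}(ii) gives $|DF|(E)=0$. By inner regularity,
\begin{equation}\label{e:conc}
|D^\perp(f\circ Y_{t,s})|\ \text{ is concentrated on }S_{t,s}\qquad\text{for all }f\in\Lip_c(X).
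\end{equation}
By \eqref{e:S} and \eqref{e:SF}, $S_{t,s}$ is $\sigma$-finite for $\cH^h$. Hence
$f\circ Y\in SBV_{loc}(X)$. The last assertion follows from the identity
$|\nabla u_t|^2=2(u_t-u_s\circ Y)/\sigma$, which is a consequence of \eqref{e:dual} and
Proposition~\ref{p:J}(iii).

\subsection{Proof of Theorem \ref{t:main}}
Test the nonnegative measure $C_0\mm-\Delta u_t$ with a cut-off function between $B_r(x)$ and
$B_{2r}(x)$. This gives $|\Delta u_t|(B_r(x))\le Cr^{N-1}$ for $r\le1$, and so
\begin{equation}\label{e:upper}
|\Delta u_t|\le C\,\cH^{N-1}.
\end{equation}
Let $t\in(t_0,T)$ be a continuity point of $\Phi_s$ for every rational $s\in(t_0,t)$. This
excludes countably many times. Let $\Sigma_t$ be the union of the sets $S_{t,s}$ over these
$s$. It is rectifiable by \eqref{e:S} and \eqref{e:SF}, and at least two characteristics end at
each of its points by \eqref{e:two}.

By \eqref{e:conc} and Lemma~\ref{l:trace}, $\Delta^\perp u_t$ vanishes on
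$\cR\setminus\Sigma_t$. By \eqref{e:upper} and Theorem~\ref{t:nc}(i), it vanishes on
$X\setminus(\cR\cup\partial X)$. It is therefore concentrated on $\Sigma_t\cup\partial X$, and
\eqref{e:main} follows from \eqref{e:upper} and the Radon--Nikodym theorem.

\subsection{Consequences}
To prove Corollary~\ref{c:dist}, take $u_0=\min\{d_S,k\}$ with $k\in\mathbb N$. On the open set
$\{t<d_S<k\}$ we have $u_t=d_S-t/2$. For $x$ in this set, the minimum points in \eqref{e:HL} are
the points $y$ with $d(x,y)=t$ and $d_S(y)=d_S(x)-t$. Thus distinct characteristics ending at
$x$ extend to distinct shortest paths between $S$ and $x$. For each $k$, choose a time
$t_k<1/k$ at which \eqref{e:main} holds. The sets $\{t_k<d_S<k\}$ cover $X\setminus S$, and the
corollary follows.

\begin{re}
The boundary term cannot be omitted. If $X=[0,\infty)$ and $S=\{1\}$, then
$\Delta d_S=-\delta_0$ in $X\setminus S$.
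\end{re}

\begin{re}
The $BV$ bound is quantitative. If $K=0$, the proof of Lemma~\ref{l:energy} allows the choice
$C_1=C_2=N/s$. If moreover $X$ is compact and $\mm(X)=1$, taking $\Lambda=1$ gives
$$
\big(|D(f\circ Y_{t,s})|(X)\big)^2\le(1+N/s)\,e^{(1+N/s)(t-s)}\int|\nabla f|^2 .
$$
Neither the datum $u_0$ nor any further information on $X$ enters this estimate.
\end{re}

\section{Estimates}\label{s:est}

Here we prove Lemma~\ref{l:energy} by the method of vanishing viscosity. We fix $s$, $t$, $f$
and $\Lambda$ as in its statement.

\subsection{Viscous approximation}
For $\nu\in(0,1]$ and $\tau\in(0,\sigma]$, set
$$
\psi_0:=e^{-u_s/(2\nu)},\qquad\psi:=P_{\nu\tau}\psi_0,\qquad v:=-2\nu\log\psi,\qquad
w:=\frac{P_{\nu\tau}(f\psi_0)}{\psi}.
$$
The functions $\psi_0-1$ and $f\psi_0$ belong to $\Lip_c(X)$, and $\psi\ge1$. By
Theorem~\ref{t:calc}(i), $v$ and $w$ are smooth curves in $\cT$. They solve
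\begin{equation}\label{e:visc}
\partial_\tau v+\tfrac12|\nabla v|^2=\nu\Delta v,\qquad
\partial_\tau w+\nabla v\cdot\nabla w=\nu\Delta w .
\end{equation}
Since the heat flow is continuous in $W^{1,2}$ and preserves boundedness, $\nabla w\to\nabla f$
in $L^2$ as $\tau\downarrow0$. The statements on $v$ in the next proposition are of the same
kind as those in \cite{GT,GTT}. We give the argument for our data.

\begin{prop}\label{p:visc}
We have
$$
|\nabla v|\le L_1:=e^{\kappa T}L,\qquad \Delta v\le C_1:=C_0+\kappa Te^{2\kappa T}L^2 .
$$
As $\nu\downarrow0$, $v(\sigma)\to u_t$ locally uniformly, and $w(\sigma)\to F$ boundedly and a.e.
\end{prop}

\begin{proof}
The gradient bound follows from Theorem~\ref{t:calc}(ii), because
$|\nabla\psi_0|\le L\psi_0/(2\nu)$. Next, put $r=\nu\tau$ and $z=|\nabla\psi_0|^2/\psi_0$. By the
chain rule, $\Delta\psi_0\ge(z-\frac{C_0}{2\nu}\psi_0)\mm$, and therefore
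$\Delta\psi\ge P_rz-\frac{C_0}{2\nu}\psi$. Theorem~\ref{t:calc}(ii) and the Cauchy--Schwarz
inequality give $|\nabla\psi|^2/\psi\le e^{2\kappa r}P_rz$. Since $P_rz\le L^2\psi/(4\nu^2)$,
$$
\Delta v=\frac{2\nu}{\psi}\Big(\frac{|\nabla\psi|^2}{\psi}-\Delta\psi\Big)
\le C_0+(e^{2\kappa r}-1)\frac{L^2}{2\nu}\le C_1 .
$$

The convergence follows from Laplace's method. Fix $x$. By Theorem~\ref{t:calc}(v), up to
factors of size $e^{o(1/\nu)}$ which do not depend on $y$, the weight
$p_{\nu\sigma}(x,y)\psi_0(y)$ lies between the two functions
$$
\exp\Big[-\frac1{2\nu}\Big(u_s(y)+\frac{2d^2(x,y)}{(4\mp\varepsilon)\sigma}\Big)\Big].
$$
Here $\varepsilon$ is arbitrary, $u_s$ is bounded and continuous, and the volume growth is at
most exponential. Hence $v(\sigma,x)\to u_t(x)$. For the same reason, the probability measures
$p_{\nu\sigma}(x,\cdot)\psi_0\,\mm/\psi(\sigma,x)$ give mass tending to $1$ to every neighborhood
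of $\cY_{t,s}(x)$. The mean of $f$ with respect to these measures is $w(\sigma,x)$. So
$w(\sigma,x)\to f(Y(x))$ whenever $\cY_{t,s}(x)$ is a single point.
\end{proof}

\subsection{A differential inequality}
Set $C_2:=C_1+2\kappa+\kappa L_1^2$ and
$$
b:=\Lambda+C_1-\Delta v\ \ge\Lambda,\qquad
\Psi:=\Lambda e^{-(\Lambda+C_2)\tau}\,\frac{|\nabla w|^2}{b}\ \le|\nabla w|^2 .
$$
The next proposition is the central estimate of the paper. It states that
$\partial_\tau\Psi+\dive(\Psi\nabla v)\le\nu\Delta\Psi$ in the weak sense.

\begin{prop}\label{p:key}
For all $\tau\in(0,\sigma]$ and $0\le\eta\in W^{1,2}\cap L^\infty$,
\begin{equation}\label{e:key}
\int\eta\,\big(\partial_\tau\Psi+\nabla v\cdot\nabla\Psi+\Psi\Delta v\big)
+\nu\int\nabla\eta\cdot\nabla\Psi\le0 .
\end{equation}
\end{prop}

\begin{proof}
Write $q=|\nabla w|^2$, $H=\Hess v$ and $D_\tau=\partial_\tau+\nabla v\cdot\nabla$. Both $q$ and
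$\Delta v$ belong to $W^{1,2}\cap L^\infty$. From \eqref{e:visc} and Theorem~\ref{t:calc}(iii) we
get $D_\tau q=2\nu\nabla w\cdot\nabla\Delta w-2H(\nabla w,\nabla w)$. Applying \eqref{e:bochner}
to $w$,
\begin{equation}\label{e:q}
\int\big(\eta\,D_\tau q+\nu\nabla\eta\cdot\nabla q\big)
\le\int\eta\,\big(2|H|q-2\nu|\Hess w|^2+2\kappa q\big).
\end{equation}
Next,
$\int\eta\,\partial_\tau b=\int\nabla\eta\cdot\nabla\partial_\tau v
=-\nu\int\nabla\eta\cdot\nabla b-\frac12\int\nabla\eta\cdot\nabla|\nabla v|^2$.
Applying \eqref{e:bochner} to $v$,
\begin{equation}\label{e:b}
\int\big(\eta\,D_\tau b+\nu\nabla\eta\cdot\nabla b\big)
\ge\int\eta\,\big(|H|^2-\kappa|\nabla v|^2\big).
\end{equation}
Use \eqref{e:q} with $\eta/b$ in place of $\eta$, use \eqref{e:b} with $\eta q/b^2$, and
subtract. Both test functions are admissible. With $Q=q/b$, the result is
\begin{align*}
\int\big(\eta\,D_\tau Q+\nu\nabla\eta\cdot\nabla Q\big)
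\le{}&\int\eta\,Q\Big(2|H|-\frac{|H|^2}{b}+2\kappa+\frac{\kappa|\nabla v|^2}{b}\Big)\\
&-2\nu\int\frac\eta b\Big(|\Hess w|^2-\frac{\nabla b\cdot\nabla q}{b}+\frac{q|\nabla b|^2}{b^2}\Big).
\end{align*}
Since $|\nabla q|\le2|\Hess w|\,|\nabla w|$, the last bracket is at least
$(|\Hess w|-|\nabla w||\nabla b|/b)^2\ge0$. In the first bracket we use
$$
2|H|-\frac{|H|^2}{b}\le b=\Lambda+C_1-\Delta v .
$$
As $b\ge1$, the right hand side is at most $\int\eta\,Q\,(\Lambda+C_2-\Delta v)$. This is
\eqref{e:key}.
\end{proof}

\begin{cor}\label{c:key}
Let $\ell:=\Lip(f)^2$, and let $\varphi\in\cT$ be a compactly supported cut-off function equal
to $1$ on $\overline{B_0}$. Then
\begin{equation}\label{e:twobounds}
\int\Psi(\sigma)\le\int|\nabla f|^2,\qquad
\int\varphi\,\big(\Psi(\sigma)-\ell-1\big)_+\le C_f\,\sigma ,
\end{equation}
where $C_f$ does not depend on $s$, $t$, $\Lambda$ or $\nu$.
\end{cor}

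\begin{proof}
For $0\le\eta\in\Lip_c(X)$, \eqref{e:key} reads
$\frac{d}{d\tau}\int\eta\Psi\le\int(\Psi\nabla v-\nu\nabla\Psi)\cdot\nabla\eta$. The functions
$\Psi$ and $|\nabla\Psi|$ are bounded in $L^1$, locally uniformly in $\tau>0$. Let
$\eta\uparrow1$ with $\Lip(\eta)\to0$. Then $\int\Psi$ is nonincreasing in $\tau$. Since
$\Psi\le|\nabla w|^2$, letting the initial time tend to $0$ gives $\int\Psi\le\int|\nabla f|^2$
for all $\tau$.

Now let $\beta$ be a convex $C^2$ function with $\beta=0$ on $[0,\ell]$ and $\beta'=1$ on
$[\ell+1,\infty)$. For $r\ge0$ we have
$$
(r-\ell-1)_+\le\beta(r)\le(r-\ell)_+,\qquad0\le r\beta'(r)-\beta(r)\le\ell+1 .
$$
Take $\eta=\varphi\beta'(\Psi)$ in \eqref{e:key}, drop the term containing $\beta''$ and
integrate by parts:
\begin{align*}
\frac{d}{d\tau}\int\varphi\beta(\Psi)
&\le\int\beta(\Psi)\big(\nabla\varphi\cdot\nabla v+\nu\Delta\varphi\big)
-\int\varphi\,\big(\Psi\beta'(\Psi)-\beta(\Psi)\big)\Delta v\\
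&\le C\int|\nabla f|^2+(\ell+1)\int\varphi|\Delta v| .
\end{align*}
Since $|\Delta v|\le2C_1-\Delta v$, we have
$\int\varphi|\Delta v|\le2C_1\int\varphi+L_1\int|\nabla\varphi|$. Finally,
$\beta(\Psi)\le(|\nabla w|^2-\ell)_+\to0$ in $L^1$ as $\tau\downarrow0$. Integrating in $\tau$
gives the second bound.
\end{proof}

\subsection{Proof of Lemma \ref{l:energy}}
(i) By Proposition~\ref{p:visc}, the nonnegative measures $b(\sigma)\mm$ converge locally
weakly to $\alpha$. By \eqref{e:twobounds}, along a sequence $\nu\downarrow0$ the measures
$\Psi(\sigma)\mm$ converge to a measure $\pi$ with $\pi(X)\le\int|\nabla f|^2$. At $\tau=\sigma$ we
have $|\nabla w|^2=c_\Lambda b\Psi$, and so
$$
2|\nabla w|\le\lambda b+\lambda^{-1}c_\Lambda\Psi\qquad\text{for every }\lambda>0 .
$$
By the lower semicontinuity of the total variation, $F\in BV_{loc}(X)$ and
$2|DF|\le\lambda\alpha+\lambda^{-1}c_\Lambda\pi$. Pass to densities with respect to $\alpha+\pi$
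and optimize pointwise over rational $\lambda$. We obtain
\begin{equation}\label{e:omega}
|DF|=\omega\alpha,\qquad\omega^2\alpha\le c_\Lambda\pi ,
\end{equation}
which proves (i).

(iii) Since $\alpha^\perp=|\Delta^\perp u_t|$, we have $|D^\perp F|=\omega|\Delta^\perp u_t|$. In
particular, as an element of $L^2(|\Delta^\perp u_t|)$, $\omega$ does not depend on $\Lambda$.
Choose $\Lambda=1/\sigma$, so that $c_\Lambda\le C\sigma$. The second bound in
\eqref{e:twobounds} gives $\int\varphi\,d\pi^\perp\le C_f\sigma$, and $\varphi=1$ on the support
of $\Delta u_t$. It remains to take singular parts in \eqref{e:omega}.

(ii) We localize (i) by applying it to rapidly oscillating functions. Both sides of the claim
are finite measures in $A$, so we may take $A$ compact. Let $\chi\in\Lip_c(X)$ satisfy
$0\le\chi\le1$ and $\chi=1$ near $A$. Set
$$
\zeta_n(r):=\operatorname{dist}(r,\tfrac1n\mathbb Z),\qquad f_n:=\chi\,\zeta_n(f),\qquad
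F_n:=f_n\circ Y .
$$
At each $x\in\tilde Y^{-1}(A)$, the function $F$ has approximate limit $f(\tilde Y(x))$. Let $I$
be a component of $\R\setminus\frac1{2n}\mathbb Z$, and let $E_I$ be the set of those
$x\in\tilde Y^{-1}(A)$ for which this limit lies in $I$. On $I$ we have $\zeta_n(r)=\pm r+c_I$.
Hence the set $\{F_n=\pm F+c_I\}$ has density $1$ at each point of $E_I$, and $|DF_n|=|DF|$ on
$E_I$ by Proposition~\ref{p:BV}(i). By Proposition~\ref{p:BV}(ii), the sets $E_I$ cover
$|DF|$-almost all of $\tilde Y^{-1}(A)$. Therefore $|DF|\res\tilde Y^{-1}(A)\le|DF_n|$, and (i)
applied to $f_n$ gives
$$
\int_{\tilde Y^{-1}(A)}\omega^2d\alpha\le c_\Lambda\int|\nabla f_n|^2
\le c_\Lambda\int\Big(\chi|\nabla f|+\frac{|\nabla\chi|}{n}\Big)^2 .
$$
Let $n\to\infty$, and then let $\chi$ decrease to the indicator function of $A$.

\section{Proofs of Lemma \ref{l:mono} and Lemma \ref{l:trace}}\label{s:last}

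\subsection{Proof of Lemma \ref{l:mono}}
By Proposition~\ref{p:HL}(ii), the sets $A_t:=\cY_{t,s}(X)$ are closed and decrease with $t$.
So $\Phi_s$ is nondecreasing. If $\Phi_s$ is continuous at $t$, almost every point of $A_t$
belongs to $A_{t'}$ for some rational $t'\in(t,T)$. It is thus enough to show, for each such
$t'$, that the compact set $A:=\cY_{t,s}(E)\cap A_{t'}$ is negligible.

Suppose that $\mm(A)>0$. For $y\in A$ select, in a Borel way, a characteristic
$\gamma^y:[0,t']\to X$ with $\gamma^y(s)=y$. If $y$ is distributed according to the normalized
restriction of $\mm$ to $A$, the arcs $\gamma^y|_{[s,t']}$ form an optimal geodesic plan. By
Theorem~\ref{t:OT}(ii), the law of $\gamma^y(t)$ is absolutely continuous. On the other hand $y$
belongs both to $\cY_{t,s}(\gamma^y(t))$ and to $\cY_{t,s}(E)$. Proposition~\ref{p:HL}(iii) then
forces $\gamma^y(t)\in E$ for a.e.\ $y\in A$. This contradicts $\mm(E)=0$.

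\subsection{Frames}
From now on $\mm=\cH^N$. Let $\mathcal A:=\Lip_c(X)\cap D(\Delta)$. For $f\in\mathcal A^N$, let
$G=(\nabla f_i\cdot\nabla f_j)$, and let $\Omega_f$ be the Borel set of points at which
$\{|G-I|\le\frac14\}$ has density $1$. The following covering property is a variant of the
propagation of splitting maps in codimension one used in \cite{BPS}.

\begin{prop}\label{p:frames}
There is a countable set $\mathcal D\subset\mathcal A^N$ such that
$Z:=\cR\setminus\bigcup_{f\in\mathcal D}\Omega_f$ is $\cH^{N-1}$-negligible.
\end{prop}

\begin{proof}
Take $\mathcal D$ dense in $\mathcal A^N$ for the graph norm of $\Delta$. By
Theorem~\ref{t:calc}(iii), convergence in this norm implies convergence of $G$ and $\nabla G$ in
$L^1$. Fix $x\in Z$ and a small $\varepsilon>0$. Multiplying the maps of Theorem~\ref{t:nc}(ii) by
a cut-off function and approximating, for every small $r$ we find $f\in\mathcal D$ which satisfies
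\eqref{e:split}. By the coarea formula there is $\lambda\in(\frac18,\frac14)$ such that
$E:=\{|G-I|>\lambda\}$ has locally finite perimeter and
$$
\mm(E\cap B_{2r}(x))\le8\varepsilon r^N,\qquad\Per(E,B_{2r}(x))\le8\varepsilon r^{N-1}.
$$
Each $y\in Z\cap B_r(x)$ either lies in $\partial^*E$ or is a point of density $1$ of $E$. The
points of the first kind have $\cH^{N-1}$ measure at most $C\varepsilon r^{N-1}$.

Let $y$ be of the second kind. The set $E$ fills less than half of $B_{r/2}(y)$, and spheres are
negligible. Hence $E$ fills exactly half of some ball $B_\rho(y)$ with $\rho<r/2$. The relative
isoperimetric inequality gives $\rho^{N-1}\le C\Per(E,B_{2\rho}(y))$. Applying the $5r$-covering
lemma to the balls $B_{2\rho}(y)$, we conclude that the Hausdorff content satisfies
$$
\cH^{N-1}_\infty(Z\cap B_r(x))\le C\varepsilon r^{N-1}.
$$
Thus $r^{1-N}\cH^{N-1}_\infty(Z\cap B_r(x))\to0$ at every $x\in Z$. By the density theorem
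\cite[2.10.19(2)]{Fed}, $\cH^{N-1}(Z)=0$.
\end{proof}

\subsection{The absolutely continuous part}
Fix $t$ and $f\in\mathcal A^N$. Constants may now depend on $f$. Let $\eta:=\eta_0(G)$, where
$\eta_0$ is a smooth function on matrices with values in $[0,1]$, equal to $1$ where
$|G-I|\le\frac14$ and supported where $|G-I|<\frac12$. Then $\eta\in W^{1,2}$ has compact
support.

For $\sigma\le1$ put $F_i:=f_i\circ Y$. At a.e.\ point of $\{\eta>0\}$ the vectors $\nabla f_i$
form a basis of the tangent space. We define an endomorphism $M$ of this space by
$$
M\nabla f_i=\nabla^aF_i,\qquad i=1,\dots,N .
$$
In the smooth case $M$ is the transpose of the differential of $Y$, read in the coordinates $f$.
Set $\delta:=|G\circ Y-G|$. By Proposition~\ref{p:J}(i),
\begin{equation}\label{e:delta}
\|\delta\|_{L^2}\le C\sigma .
\end{equation}
Finally, let $\theta:=C_3-\Delta^au_t\in L^1_{loc}$. Here $C_3\ge C_1+1$ is at least the constant
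in Proposition~\ref{p:J}(ii), so that $\theta\ge1$ and $J\le e^{\sigma\theta}$.

\begin{prop}\label{p:ac}
For every $0\le\varphi\in\Lip_c(X)$, as $s\uparrow t$,
$$
\int\varphi\,\eta\,(\tr M-N)\le C\int\varphi\,(\sigma\theta+\delta)+o(\sigma).
$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:energy}(ii) to $\xi\cdot f$, with $\xi\in\R^N$, and to $A=Y(E)$, where
$E\subset X'$ is Borel. By Proposition~\ref{p:BV}(iii) and \eqref{e:cov}, we get
\begin{equation}\label{e:point}
|\nabla^a(\xi\cdot F)|^2\le e^{(\Lambda+C_2)\sigma}\Big(1+\frac\theta\Lambda\Big)\,J\;
\xi\cdot(G\circ Y)\xi\qquad\text{a.e.}
\end{equation}
By continuity in the parameters, the exceptional set can be taken independent of $\xi$ and
$\Lambda\ge1$. On $\{\eta>0\}$ we have $G\ge\frac12I$, and hence $G\circ Y\le(1+2\delta)G$. So
the operator norm of $M$ satisfies
\begin{equation}\label{e:norm}
\|M\|^2\le e^{(\Lambda+C_2)\sigma}\Big(1+\frac\theta\Lambda\Big)(1+2\delta)\,J
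\qquad\text{for all }\Lambda\ge1 .
\end{equation}

Next, let $E\subset X'$ be a Borel set on which $F$ is Lipschitz. Since $Y$ is injective on $E$,
the maps $F|_E$ and $f|_{Y(E)}$ take each value the same number of times. From
Theorem~\ref{t:nc}(iii) and \eqref{e:cov} we obtain
$\det(\nabla^aF_i\cdot\nabla^aF_j)=J^2\det(G\circ Y)$ a.e. Therefore
\begin{equation}\label{e:det}
|\det M|\le(1+2\delta)^{N/2}J\le(1+2\delta)^{N/2}e^{\sigma\theta}.
\end{equation}

Consider first a point where $\sigma\theta\le1$ and $\delta\le1$. Write the singular values of
$M$ as $1+x_1,\dots,1+x_N$. Choosing $\Lambda=(\theta/\sigma)^{1/2}$ in \eqref{e:norm}, and using
\eqref{e:det}, we find
$$
x_i\le\varepsilon:=C\big(\sqrt{\sigma\theta}+\delta\big),\qquad
\prod_i(1+x_i)\le1+C(\sigma\theta+\delta).
$$
If $\sum x_i>0$, the first inequality implies $|x_i|\le N\varepsilon$ for all $i$. Expanding the
product, we then get $\sum x_i\le C(\sigma\theta+\delta)+C\varepsilon^2$. In either case
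$$
\tr M-N\le\sum_ix_i\le C(\sigma\theta+\delta).
$$

It remains to treat the bounded set
$W:=\{\eta>0\}\cap\big(\{\sigma\theta>1\}\cup\{\delta>1\}\big)$. The function $\theta$ is locally
integrable and does not depend on $s$. Together with \eqref{e:delta}, this gives
$\mm(W)=o(\sigma)$ and $\int_W(1+\sigma\theta)=o(\sigma)$. By Proposition~\ref{p:J}(i),
$\int_WJ\le C\sigma$. Since $\delta$ is bounded, \eqref{e:norm} with $\Lambda=1/\sigma$ yields
$$
\int_W\|M\|\le C\Big(\int_W(1+\sigma\theta)\Big)^{1/2}\Big(\int_WJ\Big)^{1/2}=o(\sigma).\qedhere
$$
\end{proof}

\subsection{Proof of Lemma \ref{l:trace}}
By Proposition~\ref{p:frames} and \eqref{e:upper}, it is enough to show that
$|\Delta^\perp u_t|(\Omega_f\setminus\Sigma)=0$ for each $f\in\mathcal A^N$. We keep the notation
of the previous subsection and let $s$ run through the sequence $s_k$. Define
$$
V_i:=\eta\sum_j(G^{-1})_{ij}\nabla f_j,\qquad R_i:=\frac{F_i-f_i}{\sigma}.
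$$
The coefficients $\eta(G^{-1})_{ij}$ belong to $W^{1,2}\cap L^\infty$. Hence $V_i$ is bounded and
$\dive V_i\in L^2$. Since the tangent module has dimension $N$,
$$
\eta\nabla u_t=\sum_i(\nabla u_t\cdot\nabla f_i)\,V_i,\qquad
\sum_iV_i\cdot\nabla^aR_i=\frac\eta\sigma(\tr M-N).
$$
Let $0\le\varphi\in\Lip_c(X)$. By Proposition~\ref{p:J}(iii),
\begin{equation}\label{e:limit}
\int\eta\nabla\varphi\cdot\nabla u_t=-\lim_{k\to\infty}\sum_i\int R_i\,V_i\cdot\nabla\varphi
=\lim_{k\to\infty}\sum_i\Big(-\int R_i\dive(\varphi V_i)+\int\varphi R_i\dive V_i\Big).
\end{equation}

By Lemma~\ref{l:energy}(iii), $\sum_i|D^\perp R_i|=\omega_k|\Delta^\perp u_t|$, where the sequence
$\omega_k$ is bounded in $L^2(|\Delta^\perp u_t|)$. By assumption, each $\omega_k$ vanishes outside
$\Sigma$. After passing to a subsequence, $\omega_k$ converges weakly in this space to a function
$\bar\omega$, \emph{which also vanishes outside $\Sigma$}. By \eqref{e:delta}, we may assume as well
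that $\delta/\sigma$ converges weakly in $L^2(\mm)$. Now estimate the right hand side of
\eqref{e:limit} by means of Proposition~\ref{p:BV}(iv) and Proposition~\ref{p:ac}, recalling that the
$R_i$ are uniformly bounded. We obtain $h\in L^1_{loc}(\mm)$, independent of $\varphi$, such that
\begin{equation}\label{e:almost}
\int\eta\nabla\varphi\cdot\nabla u_t\le\int\varphi h+C\int\varphi\,\bar\omega\,d|\Delta^\perp u_t| .
\end{equation}

To finish, consider the nonnegative measure $\mu:=C_0\mm-\Delta u_t$. The functions $P_r\eta$ are
nonnegative and Lipschitz. As $r\downarrow0$ they converge to $\eta$ in $W^{1,2}$. By
Theorem~\ref{t:calc}(v), they converge to $1$ at every point of $\Omega_f$, because $\{\eta=1\}$ has
density $1$ there. Fatou's lemma gives
$$
\int_{\Omega_f}\varphi\,d\mu\le\lim_{r\downarrow0}\int\varphi\,P_r\eta\,d\mu
=\int\eta\nabla\varphi\cdot\nabla u_t+\int\varphi\,\big(C_0\eta+\nabla\eta\cdot\nabla u_t\big).
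$$
Combining this with \eqref{e:almost}, we find $h'\in L^1_{loc}(\mm)$ with
$$
\mu\res\Omega_f\le h'\mm+C\,\bar\omega\,|\Delta^\perp u_t| .
$$
The singular part of $\mu$ is $|\Delta^\perp u_t|$, and $\bar\omega=0$ outside $\Sigma$. Hence
$|\Delta^\perp u_t|(\Omega_f\setminus\Sigma)=0$, and the lemma is proved.

\end{document}
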